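\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\begin{document}

\title[The Lebesgue decomposition of a free additive convolution]{A short proof of the Lebesgue decomposition theorem for free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L54; secondary 30E20}

\begin{abstract}
We give a short proof of Belinschi's theorem that the free additive
convolution of two probability measures on $\RR$, neither a point mass, is
the sum of finitely many atoms and a nonzero absolutely continuous measure
whose density is analytic where it is positive. The description of the atoms,
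due to Bercovici and Voiculescu, is proved along the way. We start from the
subordination equations in the open upper half-plane and use the
Cauchy--Schwarz inequality, the Schwarz lemma and the residue theorem in place
of the boundary theory of analytic functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on $\RR$. Take freely
independent selfadjoint operators $X$ and $Y$ with these distributions,
affiliated with a von Neumann algebra carrying a faithful normal tracial state
$\tau$. The distribution of $X+Y$ is the \emph{free additive convolution}
$\mu\boxplus\nu$. This operation was introduced by Voiculescu \cite{V86} for
compactly supported measures, and extended to all probability measures by
Bercovici and Voiculescu \cite{BV93}.

It is studied through the Cauchy transform and its reciprocal,
\[
G_\sigma(z)=\int_\RR\frac{d\sigma(t)}{z-t},\qquad
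F_\sigma(z)=\frac1{G_\sigma(z)},
\]
defined for a probability measure $\sigma$ and for $z$ in the upper half-plane
$\CC^+$. Voiculescu \cite{V93} and, in full generality, Biane \cite{Bi98}
showed that $G_{\mu\boxplus\nu}=G_\mu\circ\omega_1=G_\nu\circ\omega_2$ for
two analytic self-maps $\omega_1,\omega_2$ of $\CC^+$, the
\emph{subordination functions}.

Subordination led to the description of the atoms of $\mu\boxplus\nu$ in
\cite{BV98} and to Biane's regularity results for convolution with a
semicircular law \cite{Bi97}. Belinschi \cite{Be06,Be08} then determined the
Lebesgue decomposition in general: unless $\mu$ or $\nu$ is a point mass,
$\mu\boxplus\nu$ has no singular continuous part, and it has a nonzero
absolutely continuous part with density analytic wherever positive and finite
\cite[Theorem 4.1]{Be08}. Most of the work in \cite{Be08} goes into showing
that $\omega_1$ and $\omega_2$ have nontangential limits at every real point,
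by means of theorems of Fatou, Privalov, Seidel and Carath\'eodory. The
theorems of Lindel\"of and Julia--Carath\'eodory are then applied at those
limits. The method was carried further in \cite{Be14}, which treats
boundedness of the density, and adapted to multiplicative convolution in
\cite{Ji}.

The shortest route known to us is that of Belinschi, Bercovici and Ho. In
\cite{BBH1} they deduce the continuous extension of the subordination
functions to $\RR$ from a theorem of Heins on the convergence of Denjoy--Wolff
points. The argument that leads from continuity to the absence of a singular
continuous part is written out, for the circle, in \cite{BBH2}. Besides Heins's
theorem, this route needs the theorems of Lindel\"of and
Julia--Carath\'eodory, and a separate computation for measures supported on
two points.

In Theorem \ref{main} we prove Belinschi's theorem, including the statement
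on atoms, with none of these tools and with no exceptional case. We do not need
to know beforehand that $\omega_1$ and $\omega_2$ have boundary limits. It is
enough to follow them along subsequences, in two situations. If
$G_{\mu\boxplus\nu}(z_n)\to\infty$, one application of the Cauchy--Schwarz
inequality shows that the points $z_n$ approach an explicit finite set, and it
also bounds the masses of the atoms. If $G_{\mu\boxplus\nu}(z_n)$ has a
nonreal finite limit as $z_n\to a\in\RR$, a contour integral continues
$G_{\mu\boxplus\nu}$ analytically through $a$. At all other real points
$\Im G_{\mu\boxplus\nu}$ tends to zero, and Stieltjes inversion finishes the
proof.

Several ideas are borrowed. Comparing imaginary parts in the subordination
equations to force $\mu(\{b\})+\nu(\{c\})\ge1$ is the strategy of
\cite{Be08,BBH2}, where it is carried out with Julia--Carath\'eodory
derivatives. Identity \eqref{ratio} below is standard, and Bao, Erd\H os and
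Schnelli \cite{BES} combine it with subordination to study Jacobi-type
measures. The fixed point equation for $\omega_1$ comes from \cite{BB07}, and
its use for analytic continuation from \cite[Theorem 3.3(1)]{Be08}. Lemma
\ref{lower} is a well-known argument with projections; compare \cite{BV98}.
The steps we have not seen elsewhere are inequality \eqref{key}, which makes
boundary limits unnecessary, and the division in the proof of Proposition
\ref{continuation}, which removes the two-point case.

Section 2 contains three elementary lemmas and the statement of the
subordination theorem. Section 3 treats the two situations described above,
and Section 4 deduces the theorem.

\section{Preliminary results}

We write $\CC^-=-\CC^+$ and $B(w,r)=\{z\in\CC\colon|z-w|<r\}$. Measures on
$\RR$ are regarded as measures on the Riemann sphere which vanish off $\RR$.

Let $\sigma$ be a probability measure on $\RR$. Then $G_\sigma$ maps $\CC^+$
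into $\CC^-$, and $-\frac1\pi\Im G_\sigma$ is the Poisson integral of $\sigma$.
This gives the Stieltjes inversion formula
\begin{equation}\label{stieltjes}
\int\chi\,d\sigma=\lim_{y\downarrow0}\,-\frac1\pi\int\chi(x)\,\Im G_\sigma(x+iy)\,dx,
\qquad\chi\in C_c(\RR).
\end{equation}
By dominated convergence,
\begin{equation}\label{mass}
\sigma(\{a\})=\lim_{y\downarrow0}iy\,G_\sigma(a+iy),\qquad a\in\RR.
\end{equation}
Since $\Im F_\sigma=-|F_\sigma|^2\,\Im G_\sigma$, we also have
\begin{equation}\label{ratio}
\frac{\Im F_\sigma(w)}{\Im w}=|F_\sigma(w)|^2\int_\RR\frac{d\sigma(t)}{|w-t|^2},
\qquad w\in\CC^+.
\end{equation}

\begin{lemma}\label{CS}
Let $\sigma$ be a probability measure on $\RR$ and let $w\in\CC^+$.
\begin{enumerate}
\item If $\sigma$ is not a point mass, then $\Im F_\sigma(w)>\Im w$.
\item If $r\ge|F_\sigma(w)|$, then
\[
\Big(1-\frac{|F_\sigma(w)|}r\Big)^2\frac{\Im w}{\Im F_\sigma(w)}\le\sigma(B(w,r)).
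\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the right side of \eqref{ratio} is at least
$1$, with equality only if the injective function $t\mapsto1/(w-t)$ is
constant $\sigma$-almost everywhere. This gives (1). For (2), bound the
integrand of $G_\sigma(w)$ by $1/r$ outside $B(w,r)$, and apply the
Cauchy--Schwarz inequality inside:
\[
|G_\sigma(w)|\le\frac1r+\sigma(B(w,r))^{1/2}
\Big(\int_\RR\frac{d\sigma(t)}{|w-t|^2}\Big)^{1/2}.
\]
Multiplying by $|F_\sigma(w)|$ and using \eqref{ratio}, we get
\[
0\le1-\frac{|F_\sigma(w)|}r\le\sigma(B(w,r))^{1/2}
\Big(\frac{\Im F_\sigma(w)}{\Im w}\Big)^{1/2}.
\]
Squaring gives (2).
\end{proof}

\begin{lemma}\label{schwarz}
Let $\varphi\colon\CC^+\to\CC^+$ be analytic and not surjective. If
$\varphi(w_1)=w_1$, then $w_1$ is the only zero of $\varphi(w)-w$ in $\CC^+$,
and it is a simple zero.
\end{lemma}

\begin{proof}
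Conjugate $\varphi$ to a self-map $\psi$ of the unit disc, sending $w_1$ to
$0$. As $\psi$ is not a rotation, the Schwarz lemma gives $|\psi'(0)|<1$ and
$|\psi(\zeta)|<|\zeta|$ for $\zeta\ne0$.
\end{proof}

The next lemma is the easy half of the description of the atoms.

\begin{lemma}\label{lower}
For all probability measures $\mu,\nu$ on $\RR$ and all $b,c\in\RR$,
\[
(\mu\boxplus\nu)(\{b+c\})\ge\mu(\{b\})+\nu(\{c\})-1.
\]
\end{lemma}

\begin{proof}
With $X,Y,\tau$ as in the introduction, let $p$ and $q$ be the projections
onto $\ker(X-b)$ and $\ker(Y-c)$. The range of $p\wedge q$ lies in
$\ker(X+Y-b-c)$. Hence, by Kaplansky's formula,
\[
(\mu\boxplus\nu)(\{b+c\})\ge\tau(p\wedge q)=\tau(p)+\tau(q)-\tau(p\vee q)
\ge\mu(\{b\})+\nu(\{c\})-1.\qedhere
\]
\end{proof}

The only result we quote from free probability is the subordination theorem
\cite{V93,Bi98}, in the form given in \cite[Theorem 4.1]{BB07} and
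\cite[Theorem 2.1]{CG}. It concerns the open half-plane only.

\begin{theorem}\label{sub}
For any probability measures $\mu,\nu$ on $\RR$ there are analytic functions
$\omega_1,\omega_2\colon\CC^+\to\CC^+$ such that, for all $z\in\CC^+$,
\begin{equation}\label{subeq}
F_{\mu\boxplus\nu}(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))
=\omega_1(z)+\omega_2(z)-z.
\end{equation}
\end{theorem}

\section{Boundary behaviour of the subordination functions}

From now on neither $\mu$ nor $\nu$ is a point mass, and we write
$G=G_{\mu\boxplus\nu}$ and $F=F_{\mu\boxplus\nu}$. Put
\[
A=\{b+c\colon b,c\in\RR,\ \mu(\{b\})+\nu(\{c\})\ge1\}.
\]
This set is finite. Indeed, each such $b$ satisfies
$\mu(\{b\})\ge1-\max_t\nu(\{t\})>0$, which leaves finitely many choices, and
the same holds for $c$.

We first locate the points near which $G$ is unbounded.

\begin{proposition}\label{poles}
Let $\{z_n\}\subset\CC^+$ be a sequence with $F(z_n)\to0$, and set
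\[
m=\liminf_{n\to\infty}\frac{\Im z_n}{\Im F(z_n)}\ge0.
\]
Then there are $b,c\in\RR$ with $\mu(\{b\})+\nu(\{c\})\ge1+m$ such that
$z_n\to b+c$ along a subsequence. In particular $b+c\in A$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{CS}(2) to $\mu$ at $\omega_1(z)$ and to $\nu$ at
$\omega_2(z)$, and add. By \eqref{subeq}, both reciprocal transforms take the
value $F(z)$, and $\Im\omega_1(z)+\Im\omega_2(z)=\Im F(z)+\Im z$. Thus, for
$z\in\CC^+$ and $r\ge|F(z)|$,
\begin{equation}\label{key}
\Big(1-\frac{|F(z)|}r\Big)^2\Big(1+\frac{\Im z}{\Im F(z)}\Big)
\le\mu\big(B(\omega_1(z),r)\big)+\nu\big(B(\omega_2(z),r)\big).
\end{equation}

Pass to a subsequence along which $\omega_1(z_n)\to b$ and
$\omega_2(z_n)\to c$ in the Riemann sphere, and let $V$ and $W$ be open
neighbourhoods of $b$ and $c$. There is $r>0$ such that
$B(\omega_1(z_n),r)\subset V$ and $B(\omega_2(z_n),r)\subset W$ for all large
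$n$. Letting $n\to\infty$ in \eqref{key} gives $1+m\le\mu(V)+\nu(W)$.
Shrinking $V$ and $W$, we obtain
\[
1+m\le\mu(\{b\})+\nu(\{c\}).
\]
Each term on the right is less than $1$, so both are positive. Hence $b$ and
$c$ are real, and $z_n=\omega_1(z_n)+\omega_2(z_n)-F(z_n)\to b+c$.
\end{proof}

Next we consider finite nonreal limits.

\begin{proposition}\label{continuation}
Let $a\in\RR$, and suppose that $G(z_n)\to g\in\CC^-$ for some sequence
$z_n\to a$ in $\CC^+$. Then $G$ continues analytically from $\CC^+$ to a disc
centred at $a$.
\end{proposition}

\begin{proof}
\emph{Step 1: an interior limit point.} We have
$\Im\omega_1(z_n)+\Im\omega_2(z_n)\to\Im(1/g)>0$. After passing to a
subsequence and, if necessary, exchanging $\mu$ and $\nu$, we may assume that
$\Im\omega_1(z_n)\ge\delta>0$ for all $n$. By dominated convergence,
$G_\mu(w)\to0$ as $w\to\infty$ in the half-plane $\Im w\ge\delta$. Since
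$G_\mu(\omega_1(z_n))\to g\ne0$, the sequence $\omega_1(z_n)$ is bounded. So we
may assume that $\omega_1(z_n)\to w_0\in\CC^+$.

\emph{Step 2: an equation for $\omega_1$.} By Lemma \ref{CS}(1), the functions
$h_\mu(w)=F_\mu(w)-w$ and $h_\nu(w)=F_\nu(w)-w$ map $\CC^+$ into itself.
Equations \eqref{subeq} say that $\omega_2(z)=z+h_\mu(\omega_1(z))$ and
$\omega_1(z)=z+h_\nu(\omega_2(z))$. Thus, for $z\in\CC^+$, the point
$\omega_1(z)$ is fixed by the self-map
\[
\varphi_z(w)=z+h_\nu\big(z+h_\mu(w)\big)
\]
of $\CC^+$. This map is not surjective, because $\Im\varphi_z>\Im z$. Set
$\Phi(z,w)=\varphi_z(w)-w$. Lemma \ref{schwarz} gives:
\begin{equation}\label{simple}
\text{for $z\in\CC^+$, the only zero of $\Phi(z,\cdot)$ in $\CC^+$ is
$\omega_1(z)$, and it is simple.}
\end{equation}

\emph{Step 3: the continuation.} Since $a+h_\mu(w_0)\in\CC^+$, the formula for
$\Phi$ defines an analytic function on a bidisc $D\times D'$ centred at
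$(a,w_0)$, with $D'\subset\CC^+$. It is not identically zero, by
\eqref{simple}. Expanding in powers of $z-a$, we can therefore write
\[
\Phi(z,w)=(z-a)^k\,\Psi(z,w),
\]
where $k\ge0$, $\Psi$ is analytic on $D\times D'$, and
$\Psi(a,\cdot)\not\equiv0$. Choose a circle $\gamma\subset D'$ centred at $w_0$
on which $\Psi(a,\cdot)$ has no zero, and shrink $D$ so that $\Psi$ has no zero
on $D\times\gamma$. Then
\[
\omega(z)=\frac1{2\pi i}\oint_\gamma w\,\frac{\partial_w\Psi(z,w)}{\Psi(z,w)}\,dw
\]
is analytic on $D$. For $z\in D\cap\CC^+$, the function $\Psi(z,\cdot)$ is a
nonzero multiple of $\Phi(z,\cdot)$. So \eqref{simple} and the residue theorem
give $\omega(z)=\omega_1(z)$ whenever $\omega_1(z)$ lies inside $\gamma$. The
set of such $z$ is open and contains $z_n$ for large $n$. By the identity
theorem, $\omega=\omega_1$ on the whole half-disc $D\cap\CC^+$. Finally,
$\omega(a)=\lim\omega_1(z_n)=w_0\in\CC^+$, so $G_\mu\circ\omega$ is analytic
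near $a$, and it continues $G$.
\end{proof}

\begin{remark}
The case $k>0$ does occur. If $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$, then
$h_\mu(w)=h_\nu(w)=-1/w$ and $\Phi(0,\cdot)\equiv0$, so the implicit function
theorem does not apply to $\Phi$ at $a=0$. This is the degeneracy for which
\cite{Be08,BBH1} need a separate calculation.
\end{remark}

\section{The main result}

Part (1) of the following theorem is \cite[Theorem 7.4]{BV98}, and the whole
statement is \cite[Theorem 4.1]{Be08}.

\begin{theorem}\label{main}
Let $\mu$ and $\nu$ be Borel probability measures on $\RR$, and assume that
neither is a point mass.
\begin{enumerate}
\item A real number $a$ is an atom of $\mu\boxplus\nu$ exactly when $a=b+c$
for some $b,c\in\RR$ with $\mu(\{b\})+\nu(\{c\})>1$. In that case
\[
(\mu\boxplus\nu)(\{a\})=\mu(\{b\})+\nu(\{c\})-1.
\]
\item The absolutely continuous part of $\mu\boxplus\nu$ is not zero. It has a
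density $f\colon\RR\to[0,\infty)$ such that $U=\{x\colon f(x)>0\}$ is open and
$f$ is real analytic on $U$. In particular, its total mass is $\int_Uf(x)\,dx$.
\item The measure $\mu\boxplus\nu$ has no singular continuous part.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\lambda=\mu\boxplus\nu$. We begin with (1). Suppose that
$m=\lambda(\{a\})>0$. By \eqref{mass}, $F(a+iy)/(iy)\to1/m$ as $y\downarrow0$,
so $F(a+iy)\to0$ and $y/\Im F(a+iy)\to m$. Proposition \ref{poles}, applied to
$z_n=a+i/n$, gives $b,c\in\RR$ with
\[
b+c=a,\qquad\mu(\{b\})+\nu(\{c\})\ge1+m.
\]
Lemma \ref{lower} shows that equality holds. The same lemma shows that $b+c$
is an atom whenever $\mu(\{b\})+\nu(\{c\})>1$. Finally, $a$ determines the pair
$(b,c)$. Two distinct pairs with the same sum differ in both coordinates, so
their four masses add up to at most $2$. This proves (1).

We now construct the density. Let $u=-\frac1\pi\Im G$, and let $U$ be the set
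of points $a\in\RR$ that satisfy the hypothesis of Proposition
\ref{continuation}. Near each $a\in U$, the function $G$ has an analytic
continuation, whose value at $a$ lies in $\CC^-$. Hence $U$ is open, and
\[
f(x)=\lim_{z\to x,\ z\in\CC^+}u(z)
\]
is a positive real analytic function on $U$. Set $f=0$ on $\RR\setminus U$.

Let $x\in\RR\setminus(U\cup A)$, and let $z_n\to x$ in $\CC^+$. Every
subsequential limit of $G(z_n)$ in the Riemann sphere belongs to
$\CC^-\cup\RR\cup\{\infty\}$. It is not in $\CC^-$, because $x\notin U$. It is
not $\infty$, by Proposition \ref{poles}, because $x\notin A$. So it is real,
and $u(z_n)\to0=f(x)$.

Thus $u(z)\to f(x)$ as $z\to x$ in $\CC^+$, without restriction on the
approach, for every $x\in\RR\setminus A$. It follows that $f$ extends $u$
continuously to $\CC^+\cup(\RR\setminus A)$. In particular
$u(x+iy)\to f(x)$ as $y\downarrow0$, uniformly on compact subsets of
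$\RR\setminus A$. By \eqref{stieltjes}, $\lambda$ agrees with $f(x)\,dx$ on the
open set $\RR\setminus A$. Since $A$ is finite,
\[
\lambda=f(x)\,dx+\sum_{a\in A}\lambda(\{a\})\,\delta_a.
\]
This proves (3), and all of (2) except that $f(x)\,dx$ is not zero.

For this last point, note that $s+t-1<st$ whenever $s,t<1$. By (1), the mass of
each atom $a=b+c$ of $\lambda$ is therefore strictly less than
$\mu(\{b\})\nu(\{c\})$. Distinct atoms come from distinct pairs $(b,c)$, so
these products add up to at most $1$. Hence the atoms have total mass less than
$1$, and $\int f(x)\,dx>0$.
\end{proof}

\begin{remark}
The proof also gives continuity and boundedness statements of the kind
obtained in \cite{Be14,BBH2}. We saw that $f$ is continuous off the finite set
$A$, and Proposition \ref{poles} shows that $f$ is bounded outside every
neighbourhood of $A$. Inequality \eqref{key} yields an explicit bound as well.
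If $r>0$ is such that
\[
\theta=\sup_{x\in\RR}\mu\big((x-r,x+r)\big)+\sup_{x\in\RR}\nu\big((x-r,x+r)\big)<1,
\]
then $|F|\ge r(1-\sqrt\theta)$ on $\CC^+$. In that case $\mu\boxplus\nu$ is
absolutely continuous, with density at most $1/\big(\pi r(1-\sqrt\theta)\big)$.
\end{remark}

\end{document}
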